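\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\def\C{{\mathbb C}}
\def\re{\operatorname{Re}}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof#1:}}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\claim}[1]{\smallskip\noindent{\it Claim #1:}}
\newcommand{\cpf}[1]{\noindent{\it Proof of Claim #1:}}

\begin{document}
\title{Dynamic rays and wandering portraits of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\part*{Introduction}

The escaping set of a transcendental entire function is often made of
curves, called dynamic rays. This is so whenever the function has finite
order and finitely many singular values~\cite{RRRS}. Dynamic rays take
the place of the external rays of a polynomial, and the first thing one
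needs to know about them is how many can land together.

For polynomials the answer is known. Thurston~\cite{Th} proved that
quadratic laminations have no wandering triangles (see~\cite{Sch} for
unicritical polynomials). Kiwi~\cite{K1,K2} showed that in degree $d$ at
most $d$ rays land at a point whose orbit is infinite and avoids the
critical points. Blokh and Levin~\cite{BL} strengthened this to an
inequality involving all such orbits at once (see also~\cite{BCLOS}).
Blokh and Oversteegen~\cite{BO} showed that triangles do wander in
degree three.

In transcendental dynamics, Alhabib and Rempe~\cite{AR} proved the
analogue of Thurston's theorem for exponential maps, which have one
singular value. Benini and Rempe~\cite{BR} proved landing theorems for
periodic points and hyperbolic sets when the postsingular set is bounded,
and Benini and Fagella~\cite{BF} used periodic rays to count
non-repelling cycles. As far as we know, for general functions with two
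or more singular values it has remained open whether the number of rays
landing at a point with infinite orbit is even finite.

In this work we settle this problem for all entire functions with
finitely many singular values. We assume nothing about the order of
growth, the singular orbits, or the addresses of the rays.

\medskip
Throughout, $f$ is a transcendental entire function with $q<\infty$
singular values. A ray is {\it smooth} if no point on it, except perhaps
the landing point, is ever mapped to a critical point
(Definition~\ref{ray-d}). If no critical value escapes, all rays are
smooth.

\begin{introtheorem}\label{one-th}
Let $z$ be a point with infinite forward orbit. Then only finitely many
smooth rays land at $z$. If the orbit of $z$ contains no critical point,
then at most $q+1$ do.
\end{introtheorem}

The bound comes from an inequality in which only some of the singular
values are counted. Consider those that lie in the Julia set $J(f)$ and
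have infinite forward orbit. Identify two of them when their orbits meet,
and let $r\le q$ be the number of classes.

\begin{introtheorem}\label{ineq-th}
Let $z_1,\dots,z_m$, $m\ge1$, be points whose forward orbits are
infinite, pairwise disjoint and free of critical points. If $k_i\ge3$
smooth rays land at $z_i$, then
$$\sum_{i=1}^m(k_i-2)\le r-1.$$
\end{introtheorem}

Thus no triangle wanders when $r\le1$. This covers the exponential maps
and the families $\lambda\cos z$ and $\lambda ze^z$. For
$ae^z+be^{-z}$ there is at most one grand orbit of wandering triangles,
and there are no larger wandering polygons. In general, if $f$ has $N$
attracting or parabolic cycles, each of them attracts a singular value,
so that
$$N+1+\sum(k_i-2)\le q.$$

The proof does not use that rays are curves. It applies to {\it walls},
that is, to closed, connected, unbounded subsets of $J(f)$ which contain
no critical point and which $f$ maps homeomorphically onto closed sets.

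\begin{introtheorem}\label{wall-th}
Let $\Gamma^1,\dots,\Gamma^m$, $m\ge1$, be such that the sets
$f^n(\Gamma^i)$, $n\ge0$, $1\le i\le m$, are pairwise disjoint walls. If
$\C\setminus\Gamma^i$ has at least $k_i\ge3$ components, then
$\sum(k_i-2)\le r-1$.
\end{introtheorem}

The same tools handle periodic points. There one must also exclude
non-periodic rays.

\begin{introtheorem}\label{per-th}
Suppose that a smooth ray of period $p$ lands at $z$. Then every smooth
ray landing at $z$ is fixed by $f^p$, and there are at most $pq$ of them.
\end{introtheorem}

The key idea is taken from Kiwi~\cite[Chapter 1]{K1}, who in turn builds
on Goldberg and Milnor~\cite{GM}. Rays landing together cut the plane
into sectors, and a sector can shrink under iteration only by capturing a
critical value. Along a wandering orbit all sectors but two become small,
and suitably chosen small sectors are disjoint.

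Kiwi measures a sector by its angular length. He forces sectors to become
small by using that the circle has finite length. In infinite degree
this fails, since there is room for infinitely many disjoint sectors of
the same combinatorial size. We measure a sector instead by the time it
takes to capture its next singular value. The finite length of the circle
is replaced by the fact that three given points are pairwise separated by
at most one member of a disjoint family of walls.

We do not prove that the bounds are attained by transcendental functions.
For polynomials, the corresponding bound with $r=2$ is attained~\cite{BO}.

\medskip
The paper has two chapters. Chapter 1 develops sectors and their depth
and proves Theorem~\ref{wall-th}. Chapter 2 shows that rays landing at
distinct points form disjoint walls, and deduces
Theorems~\ref{one-th},~\ref{ineq-th} and~\ref{per-th}.

\part*{Chapter 1: Walls}

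\section{Introduction}

This chapter is devoted to Theorem~\ref{wall-th}.
Section~\ref{prel-s} lists the facts that we quote.
Section~\ref{sec-s} extends the sector map of~\cite{GM,K1} to walls.
Section~\ref{dep-s} introduces depth and shows that a wandering wall
eventually has at most two shallow sectors. The count is carried out in
Section~\ref{wan-s}.

\section{Preliminaries}\label{prel-s}

Let $V$ be the set of singular values of $f$, that is, its critical values
and finite asymptotic values. Let $I(f)$ be the set of points whose orbits
tend to $\infty$. For background see~\cite{Be}. We use three facts.

\smallskip
(P1) If a simply connected domain $D$ is disjoint from $V$, then $f$ maps
each component of $f^{-1}(D)$ conformally onto $D$.

(P2) Every Fatou component is eventually periodic~\cite{EL,GK}, and
$I(f)\subset J(f)$~\cite{EL}.

(P3) An open set on which all iterates of $f$ are injective is disjoint
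from $J(f)$.

\smallskip
For (P3), note that an open set meeting $J(f)$ contains a disk $B$ about a
repelling periodic point with $f^p(B)\supset B$ for some $p$. By Montel's
theorem the increasing sets $f^{np}(B)$ cover the plane with at most one
exception. Hence one of them contains two points with the same image.

\section{Sectors}\label{sec-s}

\begin{definition}
Let $\Gamma\subset\C$ be closed, connected and unbounded. A component of
$\C\setminus\Gamma$ is a {\bf sector} of $\Gamma$. We say that $\Gamma$ is
a {\bf wall} if it lies in $J(f)$, contains no critical point, and is
mapped homeomorphically by $f$ onto a closed set.
\end{definition}

Since $\Gamma\cup\{\infty\}$ is connected, sectors are simply connected.
The boundary of a sector is a non-empty subset of $\Gamma$. The image of
a wall is again closed, connected and unbounded.

We state the three properties of sectors first and prove them afterwards.
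The first one describes their relative position.

\begin{lemma}\label{pos-l}
Let $S$ and $\hat S$ be sectors of disjoint walls $\Gamma$ and
$\hat\Gamma$.

(a) If $\hat\Gamma\subset S$, then $S$ contains all sectors of
$\hat\Gamma$ but one.

(b) If $\hat\Gamma\not\subset S$, then $S$ lies in the sector of
$\hat\Gamma$ that contains $\Gamma$.

(c) If $S\cap\hat S\neq\emptyset$, then $\hat\Gamma\subset S$ or
$\Gamma\subset\hat S$.
\end{lemma}

Near a wall, sectors are mapped to sectors. In the absence of singular
values this is true globally.

\begin{lemma}[Sector map]\label{tau-l}
Let $\Gamma$ be a wall and $\Gamma'=f(\Gamma)$. There are a neighborhood
$\mathcal N$ of $\Gamma$ and a bijection $\tau$ from the sectors of
$\Gamma$ to those of $\Gamma'$ such that
$f(S\cap\mathcal N)\subset\tau S$.

If $\tau S\cap V=\emptyset$, then $f:S\to\tau S$ is a conformal
isomorphism. Its inverse extends continuously to $\tau S\cup\Gamma'$ and
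takes $\Gamma'$ onto $\Gamma$.
\end{lemma}

\begin{lemma}\label{nest-l}
Let $S\subset\hat S$ be sectors of disjoint walls. If
$\tau\hat S\cap V=\emptyset$, then $\tau S\subset\tau\hat S$.
\end{lemma}

\pf{ of Lemma~\ref{pos-l}}
Each of the two walls is connected, so it lies in one sector of the
other. If $S$ does not contain $\hat\Gamma$, then $S\cup\Gamma$ is
connected and misses $\hat\Gamma$. This is (b). Exchanging the roles of
the walls gives (a), and (c) follows from (b).
\epf

\pf{ of Lemma~\ref{tau-l}}
For each $w\in\Gamma'$ choose a disk $B(w,2\rho_w)$ carrying a branch
$g_w$ of $f^{-1}$ which agrees with $(f|_\Gamma)^{-1}$ on
$\Gamma'\cap B(w,2\rho_w)$. Suppose that $B(w,\rho_w)$ meets
$B(w',\rho_{w'})$, with $\rho_{w'}\le\rho_w$. Then $w'\in B(w,2\rho_w)$.
So the two branches agree at $w'$, and hence on their common domain. We
obtain a branch $g$ of $f^{-1}$ on the connected open set
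$\mathcal N'=\bigcup B(w,\rho_w)$. Put $\mathcal N=g(\mathcal N')$. Then
$f$ is a homeomorphism of pairs
$(\mathcal N,\Gamma)\to(\mathcal N',\Gamma')$.

Let $S$ be a sector of $\Gamma$. Every sector meets $\mathcal N$. So the
plane is the union of two connected open sets, namely $S$ and the union
of $\mathcal N$ with the other sectors. By the Mayer--Vietoris sequence
their intersection $S\cap\mathcal N$ is connected. Thus the sectors of
$\Gamma$ correspond bijectively to the components of
$\mathcal N\setminus\Gamma$. The same holds for $\Gamma'$, and we define
$\tau$ by $f(S\cap\mathcal N)=\tau S\cap\mathcal N'$.

Now assume that $\tau S\cap V=\emptyset$. Since $\tau S\cap\mathcal N'$ is
connected, (P1) extends $g$ to $\mathcal N'\cup\tau S$. The open connected
set $g(\tau S)$ misses $\Gamma$ and meets $S$, so it lies in $S$. It is
also closed in $S$. Indeed, if $w_j\in\tau S$ and $g(w_j)\to x\in S$, then
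$w_j\to f(x)\in\tau S\cup\Gamma'$, and so $x=g(f(x))$. As
$x\notin\Gamma$, we get $f(x)\in\tau S$. Therefore $g(\tau S)=S$.
\epf

\pf{ of Lemma~\ref{nest-l}}
Let $\Gamma$ and $\hat\Gamma$ be the walls of $S$ and $\hat S$. Then
$\Gamma\subset\hat S$, because $\partial S$ lies in the closure of
$\hat S$ and misses $\hat\Gamma$. Since $f$ is injective on $\hat S$, the
open connected set $f(S)$ misses $f(\Gamma)$. So it lies in $\tau S$.

Suppose that $x_j\in S$ and $f(x_j)\to w\in\tau S$. Let $g$ be the inverse
on $\tau\hat S\cup f(\hat\Gamma)$ given by Lemma~\ref{tau-l}. Then
$x_j\to g(w)$, so $g(w)\in S\cup\Gamma$. As $w\notin f(\Gamma)$, we have
$g(w)\in S$. Hence $f(S)$ is closed in $\tau S$, and
$\tau S=f(S)\subset\tau\hat S$.
\epf

\section{Depth}\label{dep-s}

For the rest of the chapter we fix a family of pairwise disjoint walls
$\Gamma^i_n=f^n(\Gamma^i)$ as in Theorem~\ref{wall-th}. The words ``wall''
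and ``sector'' refer to this family.

We enlarge $V$ so that only $r$ of its points will matter. Let $U$ be the
union of the Fatou components visited by the orbits of singular values.
By (P2) there are finitely many of them. A sector that meets one of them
contains it, because walls lie in $J(f)$.

For each of the $r$ classes of singular values, choose a point common to
the orbits of all its members. Let $W$ be the set of these $r$ points.
Let $A_0$ be the finite set consisting of these orbits, up to and
including the chosen points, together with the orbits of the preperiodic
singular values in $J(f)$. The set $A=A_0\cup U$ satisfies
\begin{equation}\label{A-e}
V\subset A,\qquad f(A\setminus W)\subset A.
\end{equation}

\begin{definition}
The {\bf depth} of a sector $S$ is
$$\delta(S)=\min\{j\ge1:\tau^jS\cap A\neq\emptyset\}.$$
\end{definition}

Deep sectors should be thought of as small ones.

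\begin{lemma}[Properties]\label{dep-l}
Let $S$ and $\hat S$ be sectors.

(a) $\delta(S)$ is finite.

(b) If $\delta(S)>1$, then $\delta(\tau S)=\delta(S)-1$.

(c) If $S\subset\hat S$, then $\delta(S)\ge\delta(\hat S)$.

(d) If $\delta(\tau S)\ge\delta(S)$ and $\delta(\tau S)>1$, then $\tau S$
contains a point of $W$.
\end{lemma}

\pf{}
If $\delta(S)=\infty$, then $f^j$ maps $S$ conformally onto $\tau^jS$ for
every $j$. By (P3) these sectors lie in the Fatou set. Their boundaries
lie in $J(f)$, so they are Fatou components. They are distinct, because
their boundaries lie in disjoint walls. This contradicts (P2) and proves
(a).

Part (b) is immediate, and (c) follows by repeated use of
Lemma~\ref{nest-l}.

In (d) we have $\delta(S)=1$ by (b), so $\tau S$ contains some $a\in A$.
Since $\tau^2S$ misses $A$, it equals $f(\tau S)$. Hence $f(a)\notin A$,
and $a\in W$ by~\eqref{A-e}.
\epf

The next lemma takes the place of the finite length of the circle.

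\begin{lemma}\label{three-l}
For each $M$, only finitely many walls have three sectors of depth at
most $M$.
\end{lemma}

\pf{}
Let $B$ be the finite set consisting of $\bigcup_{0\le j<M}f^j(A_0)$ and
one point from each component of $U$. Suppose that $\delta(S)\le M$. Take
the {\it last} $j\le M$ for which $\tau^jS$ contains a point $a\in A$. For
$j<l\le M$ the sector $\tau^lS$ misses $V$, so it is the image of
$\tau^{l-1}S$. Thus $\tau^MS$ contains $f^{M-j}(a)$, and therefore it
contains a point of $B$.

So if $\Gamma^i_n$ has three sectors of depth at most $M$, then three
points of $B$ lie in distinct sectors of $\Gamma^i_{n+M}$. A given triple
lies in distinct sectors of at most one wall. Indeed, suppose that it does
so for $\Gamma$, and let $\hat\Gamma$ be another wall. Two of the three
sectors do not contain $\hat\Gamma$, and by Lemma~\ref{pos-l}~(b) they lie
in a single sector of $\hat\Gamma$. As $B$ is finite, the lemma follows.
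\epf

Finally, very deep sectors isolate the points of $W$.

\begin{lemma}\label{iso-l}
There is $M_0\ge1$ such that no sector of depth greater than $M_0$
contains two points of $W$ that lie in distinct sectors of some wall.
\end{lemma}

\pf{}
Let $w,w'\in W$ lie in distinct sectors $S,S'$ of a wall $\Gamma$, and let
$T$ be a sector containing both points. By Lemma~\ref{pos-l}~(b) we have
$\Gamma\subset T$, so $T$ contains $S$ or $S'$. Hence
$\delta(T)\le\max\{\delta(S),\delta(S')\}$. There are only finitely many
pairs $w,w'$.
\epf

\section{Wandering Walls}\label{wan-s}

We look for $1+\sum(k_i-2)$ disjoint sectors, each containing a point of
$W$. As in~\cite{K1}, one sector serves as a threshold, and the others are
found at the first times when sectors fall below it.

\pf{ of Theorem~\ref{wall-th}}
Choose $k_i$ sectors of $\Gamma^i$. These and their images under the
iterates of $\tau$ will be called {\it chosen}. Take $M_1\ge M_0$ at least
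as large as the depths of the chosen sectors of
$\Gamma^1_0,\dots,\Gamma^m_0$.

By Lemma~\ref{three-l} there is a first time $s_1\ge1$ at which
$\Gamma^1_{s_1}$ has a chosen sector of depth greater than $M_1$. Let
$S_*$ be a deepest chosen sector of this wall, and put
$M=\delta(S_*)>M_1$. By Lemma~\ref{dep-l}~(d), $S_*$ contains a point of
$W$. Put $s_i=0$ for $i\ge2$.

Call a sector $S$ {\it small} if $\delta(S)>M$ or $S\subsetneq S_*$, and
{\it large} otherwise. By Lemma~\ref{dep-l}~(c), small sectors have depth
at least $M$, and a sector contained in a small one is small. All the
chosen sectors of $\Gamma^i_{s_i}$ are large.

\claim{1} If $S$ is large and $\tau S$ is small, then $\tau S$ meets $W$.

\cpf{1} We have $\delta(\tau S)\ge M\ge\delta(S)$ and $M>1$, so
Lemma~\ref{dep-l}~(d) applies.

\smallskip
Call a wall {\it heavy} if it has three sectors each of which is large or
meets $W$. The wall of $S_*$ is heavy.

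\claim{2} For each $i$ there are $k_i-2$ distinct small sectors that meet
$W$ and belong to heavy walls $\Gamma^i_n$.

\cpf{2} Let $b(n)$ be the number of large chosen sectors of $\Gamma^i_n$.
Then $b(s_i)=k_i$, while $b(n)\le2$ for large $n$ by Lemma~\ref{three-l}.
For $1\le j\le k_i-2$, let $n_j>s_i$ be the first time after $s_i$ with
$b(n_j)\le k_i-j$.

Let $n$ be one of these times. If $n_j=n$, then
$b(n)\le k_i-j<b(n-1)$. So at most $b(n-1)-b(n)$ indices $j$ have $n_j=n$.
On the other hand, at least $b(n-1)-b(n)$ large sectors of
$\Gamma^i_{n-1}$ have small image. We assign distinct such images to
these indices. They meet $W$ by Claim 1.

Moreover $b(n-1)\ge3$, and by Claim 1 the image of every large sector is
large or meets $W$. Hence $\Gamma^i_n$ is heavy.

\claim{3} Neither $S_*$ nor any small sector contains a heavy wall.

\cpf{3} Let $T$ be $S_*$ or a small sector. Then $\delta(T)\ge M>M_0$, and
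every sector properly contained in $T$ is small. Suppose that $T$ contains
a heavy wall. By Lemma~\ref{pos-l}~(a), it properly contains two of the
three sectors in the definition. These two are small, so both meet $W$.
This contradicts Lemma~\ref{iso-l}.

\smallskip
Consider $S_*$ together with the sectors of Claim 2. These are
$1+\sum(k_i-2)$ distinct sectors. Each belongs to a heavy wall, and none
contains a heavy wall. By Lemma~\ref{pos-l}~(c) they are pairwise
disjoint. Each of them meets $W$, which has $r$ points.
\epf

\part*{Chapter 2: Orbit Portraits}

\section{Introduction}

We now turn to rays, using the notion of tail from~\cite{RRRS}.

\begin{definition}\label{ray-d}
A {\bf tail} is a curve $\gamma:[t_0,\infty)\to\C$ such that each
$f^n\circ\gamma$, $n\ge0$, is injective and tends to $\infty$ as
$t\to\infty$, and such that $f^n\circ\gamma\to\infty$ uniformly as
$n\to\infty$. Its {\bf interior points} are the points $\gamma(t)$,
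$t>t_0$. It is {\bf smooth} if no $f^n\circ\gamma$ passes through a
critical point.

A {\bf (smooth) ray landing at $z$} is a curve $\gamma:[0,\infty)\to\C$
with $\gamma(0)=z$ whose restriction to $[t,\infty)$ is a (smooth) tail
for every $t>0$. Rays with the same image are identified.
\end{definition}

The image under $f$ of a smooth ray is a smooth ray. In order to apply
Chapter 1 we must show that rays landing at different points do not meet.
Unlike in the polynomial case, a landing point may itself escape, so it
might lie on another ray. The following two lemmas take care of this.

\begin{lemma}\label{tail-l}
If two smooth tails meet, then one contains the other.
\end{lemma}

\begin{lemma}\label{land-l}
Let $w=\gamma(t_1)$ be an interior point of a smooth tail $\gamma$. Then
$\gamma|_{[t_1,\infty)}$ is the only smooth ray landing at $w$.
\end{lemma}

Lemma~\ref{tail-l} is essentially known~\cite{R1,BR}, and
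Lemma~\ref{land-l} is close to Rempe's results on accessible points for
functions of disjoint type~\cite{R2}. We prove both in
Section~\ref{log-s}, in the generality needed here.
Sections~\ref{wop-s} and~\ref{pop-s} treat wandering and periodic points.

\section{Logarithmic Coordinates}\label{log-s}

Fix $R>|f(0)|$ with $V\subset\{|z|<R\}$. Put $H=\{\re\zeta>\log R\}$ and
$\mathcal T=\{\zeta:|f(e^\zeta)|>R\}$. We recall the following from
Eremenko and Lyubich~\cite{EL}. There is a holomorphic map
$F:\mathcal T\to H$ with $\exp\circ F=f\circ\exp$. It maps each component
$T$ of $\mathcal T$ conformally onto $H$. The exponential is injective on
$T$, and
$$|F'(\zeta)|\ge\frac{\re F(\zeta)-\log R}{4\pi}.$$

Call a tail $\gamma:[0,\infty)\to\C$ {\it remote} if
$|f^n\circ\gamma|>Re^{11\pi}$ for all $n\ge0$. Every tail has a remote
iterate. Given a remote tail, choose a lift $\gamma_0$ under $\exp$, and
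let $\gamma_n=F^n\circ\gamma_0$. This curve lies in a component $T_n$ of
$\mathcal T$. Put
$$\Psi_n=(F|_{T_0})^{-1}\circ\dots\circ(F|_{T_{n-1}})^{-1}.$$
The inverse branches of $F$ contract by a factor $1/2$ on
$\{\re\zeta\ge\log R+8\pi\}$. Hence $\Psi_n$ is defined and univalent on
the $3\pi$-neighborhood of $\gamma_n$, and
\begin{equation}\label{con-e}
|\Psi_n(\zeta)-\gamma_0(t)|\le2^{-n}|\zeta-\gamma_n(t)|
\quad\mbox{if }|\zeta-\gamma_n(t)|<3\pi.
\end{equation}

We need a way to say which of two points of a component $T$ is further
out. The function
$$\rho(\zeta,\zeta')=\frac{\zeta-\zeta'+2\pi i}{\zeta-\zeta'-2\pi i}$$
has no zeros or poles on the simply connected set $T\times T$. Let
$\theta$ be its continuous argument with $\theta(\zeta,\zeta)=\pi$. Since
exchanging the variables inverts $\rho$,
\begin{equation}\label{sym-e}
\theta(\zeta,\zeta')+\theta(\zeta',\zeta)=2\pi.
\end{equation}

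\begin{lemma}\label{arg-l}
Let $\eta$ be a curve in $T$ with $\re\eta(t)\to+\infty$, and let
$\zeta\in T$. Then $\theta(\eta(t),\zeta)\to0$. If $\eta$ stays at
distance greater than $2\pi$ from $\zeta$, then
$\pi<\theta(\zeta,\eta(t))<3\pi$ for all $t$.
\end{lemma}

\pf{}
Let $\zeta^*$ be the last point of $\eta$ with minimal real part. At all
later times $\rho(\eta(t),\zeta^*)$ lies in the upper half-plane, and it
tends to $1$. So $\theta(\eta(t),\zeta^*)\to0$. Now $\rho(\eta(t),\cdot)$
tends to $1$ uniformly on a path in $T$ from $\zeta^*$ to $\zeta$. This
gives the first assertion.

By~\eqref{sym-e}, $\theta(\zeta,\eta(t))\to2\pi$. The value of $\rho$ is
real and negative only if the difference of its variables lies in the
segment $(-2\pi i,2\pi i)$. So under the second hypothesis
$\theta(\zeta,\eta(t))$ is never an odd multiple of $\pi$.
\epf

\pf{ of Lemma~\ref{tail-l}}
Suppose first that the tails $\gamma,\gamma'$ are remote. Choose lifts
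$\gamma_0,\gamma'_0$ that meet. Then $\gamma_n$ and $\gamma'_n$ lie in the
same $T_n$ for all $n$. Assume that there are points
$x\in\gamma_0\setminus\gamma'_0$ and $x'\in\gamma'_0\setminus\gamma_0$.
Both curves are closed sets. So by~\eqref{con-e}, for large $n$ the point
$x_n=F^n(x)$ is at distance greater than $2\pi$ from $\gamma'_n$, and
$x'_n=F^n(x')$ is at distance greater than $2\pi$ from $\gamma_n$.
Lemma~\ref{arg-l} gives $\theta(x_n,x'_n)>\pi$ and
$\theta(x'_n,x_n)>\pi$, contradicting~\eqref{sym-e}.

In general, apply this to $f^N\circ\gamma$ and $f^N\circ\gamma'$ for large
$N$. We may assume that $f^N\circ\gamma=f^N\circ\gamma'\circ h$ for a
continuous function $h$. The curves $\gamma$ and $\gamma'\circ h$ agree at
the parameter of a meeting point. Since $f^N$ is locally injective along
$\gamma$, they agree everywhere.
\epf

Next we approximate a remote tail from both sides. For $n\ge1$ put
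$$\varphi^\pm_n(t)=\exp\Psi_n(\gamma_n(t)\pm2\pi i),
\qquad\Phi_n=\varphi_n^+\cup\varphi_n^-.$$

\begin{lemma}\label{fence-l}
Let $\gamma$ be a remote tail. The curves $\varphi_n^\pm$ are smooth
tails, and the sets $\gamma,\Phi_1,\Phi_2,\dots$ are pairwise disjoint.

Let $\beta$ be a path that starts at an interior point of $\gamma$, avoids
$0$ and $\gamma(0)$, and is not contained in $\gamma$. Then $\beta$ meets
$\Phi_n$ for all large $n$.
\end{lemma}

\pf{}
We have $f^n\circ\varphi^\pm_n=f^n\circ\gamma$. By~\eqref{con-e} the
earlier iterates of $\varphi_n^\pm$ tend to $\infty$ with $t$ and stay in
$\{|z|>R\}$. So $\varphi^\pm_n$ is a tail. It is smooth because its
iterates avoid $V$.

All the curves in question have lifts in $T_0$, where $\exp$ is injective.
The map $F^n$ takes the lifts of $\varphi^\pm_n$ into $T_n\pm2\pi i$. It
takes those of $\gamma$ and of $\varphi_l^\pm$, $l>n$, into $T_n$. This
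proves disjointness.

Let $\beta_0$ be the lift of $\beta$ starting at $\gamma_0(t_1)$, where
$t_1>0$. Put $p=\gamma_n(t_1)$. For large $n$,~\eqref{con-e} shows that
$\gamma_n|_{[t_1,\infty)}$ stays at distance greater than $2\pi$ from
$\gamma_n(0)$. By Lemma~\ref{arg-l}, the number
$\theta_0=\theta(\gamma_n(0),p)$ lies in $(\pi,3\pi)$. Moreover
$\theta_b=\theta(\gamma_n(b),p)$ lies in $(-\pi,\pi)$ for large $b$.

Let $C$ be the loop obtained by restricting
$$h(t,s)=\gamma_n(t)+2\pi is,\qquad(t,s)\in[0,b]\times[-1,1],$$
to the positively oriented boundary of the rectangle. It avoids $p$. We
compute the change of $\arg(\zeta-p)$ along $C$. The sides $s=\pm1$
together contribute $\theta_0-\theta_b$. The side $t=b$ contributes
$\theta_b$, and the side $t=0$ contributes $2\pi-\theta_0$. So $C$ winds
once around $p$. Since $\Psi_n$ is univalent near the image of $h$, the
loop $\Psi_n\circ C$ winds once around $\gamma_0(t_1)$.

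By~\eqref{con-e} the image of $\Psi_n\circ h$ lies within $2^{1-n}\pi$ of
$\gamma_0$. Hence, for large $n$, the loop $\Psi_n\circ C$ has winding
number zero around a fixed point of $\beta_0\setminus\gamma_0$. So
$\beta_0$ meets this loop. The sides $t=0$ and $t=b$ are mapped within
$2^{1-n}\pi$ of $\gamma_0(0)$ and $\gamma_0(b)$, and thus miss $\beta_0$
when $n$ and $b$ are large. Therefore $\beta$ meets $\Phi_n$.
\epf

\pf{ of Lemma~\ref{land-l}}
Let $\gamma'$ be a smooth ray landing at $w$. Choose $N$ so that
$\hat\gamma=f^N\circ\gamma$ is remote, and put
$\hat\gamma'=f^N\circ\gamma'$.

Suppose that no initial arc of $\hat\gamma'$ lies in $\hat\gamma$. By
Lemma~\ref{fence-l}, $\hat\gamma'$ meets $\Phi_n$ at a positive parameter
for all large $n$. By Lemma~\ref{tail-l}, for each such $n$ we then have
$\hat\gamma'(s)\in\Phi_n$ for all large $s$. This is impossible, since the
$\Phi_n$ are disjoint.

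So some arc $\hat\gamma'|_{[0,\epsilon]}$ lies in $\hat\gamma$. For
$0<s<\epsilon$ the tail $\hat\gamma'|_{[s,\infty)}$ meets $\hat\gamma$ but
does not contain it, as it omits $\hat\gamma'(s/2)$. Hence it lies in
$\hat\gamma$. Thus $\hat\gamma'=\hat\gamma\circ h$, where $h$ is
continuous, is injective on $(0,\infty)$, tends to $\infty$, and satisfies
$h(0)=t_1$. So $h$ is a homeomorphism onto $[t_1,\infty)$. Since $f^N$ is
locally injective along $\gamma$, we conclude that
$\gamma'=\gamma\circ h$.
\epf

\section{Wandering Orbit Portraits}\label{wop-s}

\begin{definition}
A {\bf $k$-star} at $z$ is the union of $k\ge2$ distinct smooth rays
landing at $z$. The point $z$ is included.
\end{definition}

\begin{proposition}\label{star-p}
(a) The rays of a star are arcs which meet only at their landing point.
Stars at distinct points are disjoint.

(b) A $k$-star has exactly $k$ sectors, and each of them meets $J(f)$.

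(c) A $k$-star at a non-critical point $z$ is a wall, and its image is a
$k$-star at $f(z)$.
\end{proposition}

\pf{}
By Lemma~\ref{land-l} no smooth ray returns to its own landing point, so
smooth rays are proper arcs. By the same lemma, the center of a star is
not an interior point of any smooth tail.

Let $\gamma$ and $\gamma'$ be rays of stars at $z$ and $z'$, and suppose
that they meet at positive parameters. For small $\epsilon>0$ the closed
set $\gamma([\epsilon,\infty))$ omits $z'$. Hence it does not contain
$\gamma'([\epsilon',\infty))$ when $\epsilon'$ is small, and by
Lemma~\ref{tail-l} it is contained in that tail. So
$\gamma\subset\gamma'$. By symmetry $\gamma=\gamma'$ and $z=z'$. This
proves (a).

It follows that a $k$-star has $k$ sectors, each a Jordan domain in the
sphere. Take a short path that enters a given sector from a point
$w\neq z$ of one of its boundary rays. Choose $N$ so that $f^N$ maps a
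tail having $w$ as an interior point to a remote tail. Since $f^N$ is
injective near $w$, Lemma~\ref{fence-l} applies to the image of the path.
So the path contains an escaping point other than $w$. By (P2) this point
lies in $J(f)$, which proves (b).

For (c), the star lies in $J(f)$ by (P2), and it contains no critical
point. By uniqueness of lifts starting at $z$, distinct rays of the star
have distinct images. So the image is a $k$-star. By (a), $f$ is a proper
continuous bijection between the two stars, and hence a homeomorphism.
\epf

\pf{ of Theorem~\ref{ineq-th}}
Let $\Gamma^i$ be a $k_i$-star at $z_i$. By Proposition~\ref{star-p}, the
sets $f^n(\Gamma^i)$ are pairwise disjoint walls with $k_i$ sectors. Now
apply Theorem~\ref{wall-th}.
\epf

\pf{ of Theorem~\ref{one-th}}
Suppose that the orbit of $z$ contains no critical point. By
Theorem~\ref{ineq-th}, at most $\max\{2,r+1\}\le q+1$ smooth rays land at
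$z$. Here we use that $q\ge1$, which follows from (P1).

In general, an infinite orbit passes at most once through each of the
finitely many critical values. So the orbit of some $f^n(z)$ contains no
critical point. Let $D$ be the local degree of $f^n$ at $z$. A smooth ray
landing at $f^n(z)$ is the image of at most $D$ smooth rays landing at
$z$. Hence at most $D(q+1)$ smooth rays land at $z$.
\epf

\noindent
{\bf Remark:} Theorem~\ref{ineq-th} also holds when $V$ is bounded,
$V\cap J(f)$ is finite, and $V\setminus J(f)$ lies in finitely many
eventually periodic Fatou components. Under these hypotheses the set $A$
can be defined as before. The inclusion $I(f)\subset J(f)$ and
Section~\ref{log-s} need only that $V$ be bounded. The absence of
wandering domains was used elsewhere only in Lemma~\ref{dep-l}~(a), which
for stars follows from (P3) and Proposition~\ref{star-p}~(b). In
particular, hyperbolic entire functions have no wandering triangles.

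\section{Periodic Orbit Portraits}\label{pop-s}

\pf{ of Theorem~\ref{per-th}}
Let $\gamma$ be the periodic ray and put $g=f^p$. The singular values of
$g$ lie in $\bigcup_{0\le j<p}f^j(V)$, so there are at most $pq$ of them.
The point $z$ is fixed by $g$ and lies in $J(f)$, so its cycle contains no
critical point. Thus $g$ acts injectively on the smooth rays landing at
$z$, preserving their cyclic order. Stars at $z$ are walls for $g$, and we
may apply Lemma~\ref{tau-l} to $g$.

Suppose that a smooth ray $\eta$ landing at $z$ is not fixed by $g$.
Cutting the cyclic order at $\gamma$ gives a linear order preserved by
$g$. So the rays $\eta_n=g^n(\eta)$ form a strictly monotone sequence. Let
$S_n$ be the sector of the star $\gamma\cup\eta_n\cup\eta_{n+1}$ bounded
by $\eta_n$ and $\eta_{n+1}$. These sectors are pairwise disjoint, and
$\tau S_n=S_{n+1}$. For large $n$ they contain no singular value of $g$.
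Then all iterates of $g$ are injective on $S_n$. This contradicts (P3) and
Proposition~\ref{star-p}~(b).

So all the rays are fixed by $g$, and $\tau$ fixes each sector of a
$k$-star at $z$. By the same argument, each of these $k$ sectors contains
a singular value of $g$. Hence $k\le pq$.
\epf

Benini and Rempe~\cite{BR} proved that if $f$ has finite order and bounded
postsingular set, then every repelling or parabolic periodic point is the
landing point of a periodic ray. For such $f$ all rays are smooth. We can
therefore account for every point outside the grand orbits of Cremer
cycles.

\begin{corollary}
Let $f$ be a transcendental entire function of finite order with finitely
many singular values and bounded postsingular set. If the orbit of $z$
contains no Cremer point, then only finitely many rays land at $z$.
\end{corollary}

\pf{}
We may assume that $z\in J(f)$. If its orbit is infinite, use
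Theorem~\ref{one-th}. Otherwise some $f^n(z)$ is a repelling or parabolic
periodic point. By~\cite{BR} and Theorem~\ref{per-th}, finitely many rays
land there. Each of them is the image of finitely many rays landing at
$z$.
\epf

\end{document}
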